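# Limit theorems for linear random walks on the torus at every irrational starting point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyer proved the central limit theorem (CLT) and the law of the iterated logarithm (LIL) for Hölder observables of a strongly irreducible, proximal linear random walk on $\mathbb T^d$, under a Diophantine condition on the starting point. We show that, with an explicit deterministic centering, both laws hold at every irrational point and without proximality. For the usual centering we determine, for every irrational point and every Hölder observable, all limit laws and the exact constants in the LIL. For Zariski dense walks we deduce that the optimal exponent in Boyer's theorem is $\beta_0=2\gamma$, and we settle the endpoint.

## 1. Introduction

Let $d\ge2$. Let $\rho$ be a probability measure on $\mathrm{SL}_d(\mathbb Z)$, and let $\Gamma$ be the group generated by its support. Throughout we assume:

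* $\int\|g\|^\varepsilon\,d\rho(g)<\infty$ for some $\varepsilon>0$;
* $\Gamma$ is strongly irreducible, that is, it preserves no finite union of nonzero proper subspaces of $\mathbb R^d$.

By Furstenberg's theorem the top Lyapunov exponent $\lambda$ of $\rho$ is positive.

Let $g_1,g_2,\dots$ be independent with law $\rho$. For $x\in\mathbb T^d=\mathbb R^d/\mathbb Z^d$ and a real function $f$, put
$$G_n=g_n\cdots g_1,\qquad X_n=G_nx,\qquad S_n=\sum_{k=0}^{n-1}f(X_k),\qquad Pf(z)=\int f(gz)\,d\rho(g).$$
Let $\nu$ be the Haar probability measure. For $0<\gamma\le1$, let $C^\gamma$ be the space of $\gamma$-Hölder functions, with its usual norm $\|\cdot\|_\gamma$. For $\gamma=1$ this means Lipschitz functions. With $\bar f=f-\nu(f)$, set
$$\sigma^2=\sigma^2(f)=\nu(\bar f^2)+2\sum_{k\ge1}\nu(\bar f\,P^k\bar f),\qquad \phi(t)=\sqrt{2t\log\log t}.$$
We say that *the CLT holds* for $(f,x)$ if $(S_n-n\nu(f))/\sqrt n$ converges in law to $\mathcal N(0,\sigma^2)$. We say that *the LIL holds* if $(S_n-n\nu(f))/\phi(n)$ almost surely has upper limit $\sigma$ and lower limit $-\sigma$. Finally, put
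$$\ell_x(q)=-\log\operatorname{dist}\big(x,\tfrac1q\mathbb Z^d/\mathbb Z^d\big).$$

### Previous results

Bourgain, Furman, Lindenstrauss and Mozes [BFLM] proved quantitative equidistribution of $X_n$ when $\Gamma$ is also proximal. Proximality was removed by He and de Saxcé [HS1, HS2] and He, Lakrec and Lindenstrauss [HLL]. The CLT for $\nu$-almost every $x$ follows from the $L^2$ spectral gap and general results such as [DL].

For a prescribed starting point, the best result I know of is the following.

**Theorem (Boyer [B1]).** *Assume also that $\Gamma$ is proximal. For each $\gamma\in(0,1]$ there is $\beta_0>0$ such that the following holds. If $x$ is irrational and $\ell_x(q)=O(q^\beta)$ for some $\beta<\beta_0$, then for all $f\in C^\gamma$ the CLT holds, and so does the LIL when $\sigma(f)>0$.*

The exponent $\beta_0$ depends on the constants of [BFLM] and is not explicit. Nothing is asserted about the other irrational points. Boyer [B2] later treated all starting points for certain affine walks, but his hypotheses there exclude linear walks.

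### New results

For a rational point $y\in\mathbb T^d$, let $q(y)$ be its order, and let $\nu_y$ be the uniform measure on the finite orbit $\Gamma y$. Given an irrational $x$, put
$$\Delta_f(y)=\nu_y(f)-\nu(f),\qquad T(y)=\frac1\lambda\log\frac1{\operatorname{dist}(x,y)}.$$
Let $z_k$ be a rational point of least order with $\operatorname{dist}(x,z_k)\le e^{-\lambda k}$, and define
$$b_n=\sum_{k=0}^{n-1}\nu_{z_k}(f).$$

**Theorem 1 (no Diophantine condition).** *Let $x$ be any irrational point and $f$ any Hölder function. Then $\mathbb ES_n=b_n+o(\sqrt n)$. On an extension of the probability space there is a standard Brownian motion $W$ such that*
$$\frac{S_n-b_n-\sigma W(n)}{\phi(n)}\to0\ \text{ a.s.},\qquad \frac{\max_{k\le n}|S_k-b_k-\sigma W(k)|}{\sqrt n}\to0\ \text{ in probability}.$$

So $S_n-\mathbb ES_n$ always obeys the central limit theorem and the law of the iterated logarithm, including the functional forms of Donsker and Strassen.

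For the usual centering, define four numbers in $[0,\infty]$, where $y$ tends to $x$ through rational points:
$$\Theta^\pm=\limsup_{y\to x}\,(\pm\Delta_f(y))_+\sqrt{T(y)},\qquad \Lambda^\pm=\limsup_{y\to x}\,(\pm\Delta_f(y))_+\frac{T(y)}{\phi(T(y))}.$$

**Theorem 2 (exact laws).** *Let $x$ be any irrational point and $f$ any Hölder function.*

*(a) The probability measures that are subsequential limits in law of $(S_n-n\nu(f))/\sqrt n$ are exactly the $\mathcal N(\theta,\sigma^2)$ with $\theta\in\mathbb R$ and $-\Theta^-\le\theta\le\Theta^+$.*

*(b) Almost surely,*
$$\limsup_n\frac{S_n-n\nu(f)}{\phi(n)}=\max(\sigma,\Lambda^+),\qquad \liminf_n\frac{S_n-n\nu(f)}{\phi(n)}=-\max(\sigma,\Lambda^-).$$

*Hence the CLT holds if and only if $\Theta^+=\Theta^-=0$, and the LIL holds if and only if $\Lambda^+,\Lambda^-\le\sigma$.*

**Theorem 3 (sharp Diophantine condition).** *Let $x$ be irrational, and consider the following conditions as $q\to\infty$.*

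| | $0<\gamma<1$ | $\gamma=1$ |
|---|---|---|
| CLT | $\ell_x(q)=o(q^{2\gamma})$ | $\ell_x(q)=O(q^2)$ |
| LIL | $\ell_x(q)=o(q^{2\gamma}\log\log q)$ | $\ell_x(q)=O(q^2\log\log q)$ |

*(a) If one of the two laws holds at $x$ for every $f\in C^\gamma$ with $\sigma(f)>0$, then the corresponding condition holds.*

*(b) Suppose that $\Gamma$ is Zariski dense in $\mathrm{SL}_d$ (which is automatic for $d=2$) or in the standard symplectic group $\mathrm{Sp}_d$. Then each condition implies the corresponding law for every $f\in C^\gamma$.*

For every $\beta>0$ there are points with $0<\limsup\ell_x(q)/q^\beta<\infty$. Take $x=(\alpha,0,\dots,0)$, where the continued fraction denominators of $\alpha$ satisfy $\log q_{j+1}\asymp q_j^\beta$. So Boyer's theorem is never true with $\beta_0>2\gamma$, and it is true with $\beta_0=2\gamma$ for the groups in (b).

For other Zariski closures we do not compute the optimal exponent. Theorems 1 and 2 still apply to them. In particular, Theorem 2 and Lemma 4 below give Boyer's theorem without proximality.

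**Example.** Let $\Gamma=\mathrm{SL}_d(\mathbb Z)$ and $f(z)=\cos2\pi\langle e_1,z\rangle$. The group is transitive on the $J_d(q)\asymp q^d$ points of order $q$. Möbius inversion gives $\Delta_f(y)=\mu(q)/J_d(q)$ for $q=q(y)$. By Theorem 2, the CLT holds if and only if $\ell_x(q)=o(q^{2d})$ along squarefree $q$. Thus even for this $f$ it fails on a residual set of starting points.

### Method

Up to time $N$, the walk follows one finite orbit, of order at most a power of $N$, until a stopping time. After that it equidistributes quickly. We solve Poisson's equation separately in the two phases and glue the resulting martingales along dyadic blocks.

Martingale approximation is Gordin's method. Our drift function is a truncation of the one in [B1], in the tradition of Eskin–Margulis and Benoist–Quint. The use of approximate groups to bound diameters follows Breuillard and Tointon [BT].

## 2. Quoted results

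We use Euclidean norms. Note that $\|g\|\ge1$ and $\|g^{-1}\|\le\|g\|^{d-1}$ on $\mathrm{SL}_d$.

Let $\mathbf G$ be the Zariski closure of $\Gamma$. It is standard that its identity component $\mathbf G^\circ$ is semisimple. Indeed, $\mathbf G^\circ$ is irreducible on $\mathbb R^d$, so it is reductive, and its centre has compact real points by Schur's lemma. The image of $\Gamma\cap\mathbf G^\circ$ in the torus $\mathbf G^\circ/[\mathbf G^\circ,\mathbf G^\circ]$ is therefore finite. This image is also Zariski dense, so the torus is trivial.

**(A) Equidistribution** ([HS2, Theorem 1.1 and Corollary 1.5]; see also [BFLM, HS1, HLL]). There is $C_0$ with the following property. Let $a\in\mathbb Z^d\setminus\{0\}$, $0<t<1/2$, $n\ge C_0\log(|a|/t)$ and $z\in\mathbb T^d$. If $|\mathbb E\,e^{2\pi i\langle a,G_nz\rangle}|\ge t$, then some rational $y$ satisfies $q(y)\le(|a|/t)^{C_0}$ and $\operatorname{dist}(z,y)\le e^{-\lambda n/2}$.

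**(B) Random matrices** ([BQ, §§4.3–4.4]). For some $r\ge1$, the representation $\wedge^r\mathbb R^d$ has a subquotient $U$ with the following properties. The semigroup generated by $\operatorname{supp}\rho$ is strongly irreducible and proximal on $U$, and $\|g\|_U\asymp\|g\|^r$ on this semigroup. There is a continuous function $\chi$ on $\mathbb P(U)$ such that, for unit vectors $u\in U$,
$$\int\big(\log|gu|+\chi([gu])\big)\,d\rho(g)=r\lambda+\chi([u]).$$

**(C) Strong approximation** ([MVW], [N, Theorem 5.4]). A finitely generated Zariski dense subgroup of the integer points of a connected, simply connected, semisimple $\mathbb Q$-group has open closure in the finite adelic points.

Every Zariski dense subgroup of $\mathbf G^\circ$ contains a finitely generated one, and isogenies map arithmetic groups to arithmetic groups. Applying the theorem to the simply connected cover therefore gives the form we use: *if $\Gamma'\le\mathbf G^\circ(\mathbb Z)$ is Zariski dense in $\mathbf G^\circ$, then its closure in $\mathrm{SL}_d(\widehat{\mathbb Z})$ has finite index in the closure of $\mathbf G(\mathbb Z)$.*

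**(D) Approximate groups** ([BGT, main theorem, simple form]). For each $K$ there is $M$ such that the following holds. If $B$ is a finite $K$-approximate subgroup of a group, there are subgroups $K_2\lhd K_1$ such that $B$ is covered by $M$ left cosets of $K_1$, the group $K_1/K_2$ is nilpotent of step at most $M$, and $K_2\subset B^4$.

We also use standard martingale inequalities, the Skorokhod embedding, and Strassen's law for Brownian motion; see [HH].

## 3. Estimates for the Markov operator

Constants may depend on $\rho$ and $\gamma$.

**Lemma 1.** *Uniformly over unit vectors $v\in\mathbb R^d$ and $n\ge1$,*
$$\mathbb E\max_{k\le n}\big|\log|G_kv|-k\lambda\big|^4\le Cn^2.$$

*Proof.* Let $u\in U$ be a unit vector. By (B), $\log|G_ku|-kr\lambda$ is the sum of a bounded term and a martingale with increments $O(1+\log\|g_k\|)$. By Burkholder's inequality, its maximal absolute value over $k\le n$ has fourth moment $O(n^2)$. Letting $u$ run through a basis gives the same bound for $\log\|G_k\|-k\lambda$.

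By complete reducibility there is an equivariant surjection $\pi:\wedge^r\mathbb R^d\to U$. The vectors $v$ with $\pi(v\wedge w)=0$ for all $w\in\wedge^{r-1}\mathbb R^d$ form a proper invariant subspace, which must be zero. By compactness, for each unit $v$ there is $w$ with $|w|\le C$ such that $u=\pi(v\wedge w)$ is a unit vector. Then $|gu|\le C|gv|\,\|g\|^{r-1}$, so
$$\log|G_ku|-(r-1)\log\|G_k\|-C\le\log|G_kv|\le\log\|G_k\|.$$
The lemma follows. ∎

For real $Q\ge1$, let $R_Q$ be the set of rational points of order at most $Q$. It is $\Gamma$-invariant and $Q^{-2}$-separated. For a small $\delta\in(0,1)$, put
$$u_Q(z)=1+\sum_{y\in R_Q}q(y)^{-d-2}\operatorname{dist}(z,y)^{-\delta}.$$
Since $\sum_yq(y)^{-d-2}<\infty$, we have $u_Q(z)\le C\operatorname{dist}(z,R_Q)^{-\delta}$ and $\nu(u_Q)\le C$, uniformly in $Q$.

**Lemma 2.** *If $\delta$ is small enough, there are $\vartheta<1$ and $C$ such that $P^nu_Q\le C(\vartheta^nu_Q+1)$ for all $n$ and $Q$.*

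*Proof.* By Lemma 1 there is $n_0$ with $\mathbb E\log|G_{n_0}v|\ge1$ for all unit $v$. Use $e^{-\delta s}\le1-\delta s+\delta^2s^2e^{\delta|s|}$ and the exponential moment. For small $\delta$ we get
$$\vartheta_0:=\sup_{|v|=1}\mathbb E|G_{n_0}v|^{-\delta}<1,\qquad \int(\|g\|\|g^{-1}\|)^\delta d\rho(g)<\infty.$$

Let $w(z)=\operatorname{dist}(z,0)^{-\delta}$, and let $v$ be a shortest lift of $z\neq0$. If $|gv|\le1/2$, then $w(gz)=|gv|^{-\delta}$. Otherwise
$$\operatorname{dist}(gz,0)\ge|v|/\|g^{-1}\|\ge(2\|g\|\|g^{-1}\|)^{-1}.$$
Hence $P^{n_0}w\le\vartheta_0w+C$. Since also $Pw\le Cw$, we obtain $P^nw\le C(\vartheta^nw+1)$.

Each $g$ permutes the points of a given order, so
$$P^nu_Q(z)=1+\sum_{y\in R_Q}q(y)^{-d-2}(P^nw)(z-y).$$
This proves the lemma. ∎

Fix such a $\delta$. To avoid periodicity on finite orbits we use the lazy operator $L=(I+P)/2$.

**Lemma 3.** *There are $c\in(0,1]$ and $C$ such that, for all $F\in C^\gamma$, $n\ge0$, $Q\ge1$ and $z\in\mathbb T^d$,*
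$$|P^nF(z)-\nu(F)|+|L^nF(z)-\nu(F)|\le C\|F\|_\gamma\big(e^{-cn}u_Q(z)+Q^{-c}\big).$$

*Proof.* Assume $\|F\|_\gamma=1$. Choose $\eta\in(0,1]$ with $(d+2)\eta\le\delta\lambda/4$, and put $Q'=\min(Q,e^{\eta n})$.

If $\operatorname{dist}(z,R_{Q'})\le e^{-\lambda n/2}$, then $u_Q(z)\ge e^{\delta\lambda n/4}$, and the bound for $P^n$ is trivial when $c\le\delta\lambda/4$. It is also trivial when $Q'$ is bounded.

In the remaining case, put $J=\lfloor Q'^{\,1/(2C_0(d+2))}\rfloor$ and $t=J^{-d-1}$. For nonzero $a\in\mathbb Z^d\cap[-J,J]^d$ we have $(|a|/t)^{C_0}\le Q'\le e^n$. So (A) gives $|\mathbb Ee^{2\pi i\langle a,G_nz\rangle}|<t$. The Fejér mean of $F$ of degree $J$ is uniformly within $CJ^{-\gamma/2}$ of $F$, and its coefficients are bounded by $1$. Hence
$$|P^nF(z)-\nu(F)|\le CJ^{-\gamma/2}+(2J+1)^dt.$$
This is at most a constant times a negative power of $Q'$, as required.

The bound for $L^n=2^{-n}\sum_j\binom njP^j$ follows by averaging, after decreasing $c$. ∎

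From now on $c$ denotes this constant.

**Lemma 4.** *Let $\|F\|_\gamma\le1$ and $\nu(F)=0$, and let $y$ have order $q$. Then*
$$\nu(|P^nF|)+\nu(|L^nF|)\le Ce^{-cn},\qquad \nu_y(|L^nF|)\le C(e^{-cn}+q^{-c}),\qquad |\nu_y(F)|\le Cq^{-c}.$$

*Proof.* For the first bound, integrate Lemma 3 against $\nu$ and let $Q\to\infty$.

For the others we may assume $q\ge2$. Take $Q=q-1$, so that $u_Q$ is finite on $\Gamma y$. Integrating Lemma 2 against the invariant measure $\nu_y$ and letting $n\to\infty$ gives $\nu_y(u_Q)\le C$. Lemma 3 then gives the second bound. The third follows because $\nu_y(F)=\nu_y(L^nF)$ for all $n$. ∎

In particular the series defining $\sigma^2$ converges. Since $\sum_k2^{-k}\binom kj=2$ for every $j$, we have
$$\sigma^2(f)=\sum_{k\ge0}\nu(\bar fL^k\bar f)-\nu(\bar f^2),\qquad \sigma^2(f)\le C\|f\|_\infty\|f\|_\gamma.\tag{1}$$

## 4. Finite orbits

**Lemma 5.** *For every $\varepsilon>0$ there is $C_\varepsilon$ such that the following holds. If $y$ has order $q$ and $F:\Gamma y\to\mathbb R$ has mean zero, then*
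$$\|L^kF\|_\infty\le q^{d/2}\exp\big(-k/(C_\varepsilon q^\varepsilon)\big)\|F\|_\infty\qquad(k\ge0).$$

*Proof.* Write $\Gamma_q$ for the image of $\Gamma$ modulo $q$. By (C), some finite set $\Sigma\subset\operatorname{supp}\rho$ generates a group $\Gamma^0$ whose closure in $\mathrm{SL}_d(\widehat{\mathbb Z})$ has finite index in that of $\Gamma$. After adding finitely many elements to $\Sigma$, the two closures agree. Thus $\Sigma$ generates every $\Gamma_q$.

*Step 1. For each $M$ there is $M'$, independent of $q$, such that the following holds. If $K_2\lhd K_1\le\Gamma_q$, $[\Gamma_q:K_1]\le M$, and $K_1/K_2$ is nilpotent of step at most $M$, then $[\Gamma_q:K_2]\le M'$.*

The finitely generated group $\Gamma^0$ has finitely many subgroups of index at most $M$. Intersect all of them with $\mathbf G^\circ$. The result is Zariski dense in $\mathbf G^\circ$. Let $\Gamma'$ be the $(M+1)$-st term of its lower central series. Since $\mathbf G^\circ$ is perfect, $\Gamma'$ is also Zariski dense. Its image modulo $q$ lies in $K_2$, and by (C) this image has bounded index in $\Gamma_q$.

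*Step 2. The diameter $D_q$ of $\Gamma_q$ with respect to $\Sigma\cup\Sigma^{-1}$ is $O_\varepsilon(q^\varepsilon)$ for every $\varepsilon>0$.*

Let $q$ be large, and let $B_n$ be the word ball of radius $n$. We have $|\Gamma_q|\le q^{d^2}$, and the interval $[q^{\varepsilon/2},q^\varepsilon]$ contains $\gg\varepsilon\log q$ powers of $5$. So some $n$ in this interval satisfies $|B_{5n}|\le K|B_n|$, with $K=K(\varepsilon,d)$. By Ruzsa's covering lemma, $B_{2n}$ is a $2K$-approximate group. Let $M,K_1,K_2$ be given by (D).

For any subgroup, the number of its left cosets that meet $B_j$ increases strictly with $j$ until all cosets are met. Since $2n\ge M$ for large $q$, this forces $[\Gamma_q:K_1]\le M$. Step 1 gives $[\Gamma_q:K_2]\le M'$. Hence $\Gamma_q=B_{M'}K_2\subset B_{M'+8n}$.

*Step 3. Mixing.* Work in $L^2(\nu_y)$ and put $\mathcal E=\int\|F\circ g-F\|_2^2\,d\rho(g)$. For $s\in\Sigma$ we have $\|F\circ s^{\pm1}-F\|_2^2\le\mathcal E/\rho(\{s\})$. So $\|F\circ g-F\|_2\le CD_q\sqrt{\mathcal E}$ for all $g\in\Gamma_q$. Averaging over $\Gamma_q$ gives $\|F\|_2\le CD_q\sqrt{\mathcal E}$.

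By convexity, and by Step 2 with $\varepsilon/2$,
$$\|LF\|_2^2\le\int\Big\|\frac{F+F\circ g}2\Big\|_2^2d\rho(g)=\|F\|_2^2-\frac{\mathcal E}4\le\Big(1-\frac1{C_\varepsilon q^\varepsilon}\Big)\|F\|_2^2.$$
Iterate, and use $\|\cdot\|_\infty\le q^{d/2}\|\cdot\|_2$ on $\Gamma y$. ∎

Define
$$U_yF=\frac12\sum_{k\ge0}L^k(F-\nu_y(F))\ \text{ on }\Gamma y,\qquad H_mF=\frac12\sum_{k=0}^{m-1}L^kF\ \text{ on }\mathbb T^d.$$
Since $I-P=2(I-L)$,
$$(I-P)U_yF=F-\nu_y(F),\qquad (I-P)H_mF=F-L^mF.\tag{2}$$
Lemma 5 and the trivial bound $\|L^kF\|_\infty\le\|F\|_\infty$ give, for every $\varepsilon>0$,
$$\|U_yF\|_\infty\le C_\varepsilon\,q(y)^\varepsilon\|F\|_\infty.\tag{3}$$
Write $V(h)=P(h^2)-(Ph)^2\ge0$.

**Lemma 6.** *Let $f\in C^\gamma$ with $\nu(f)=0$. Then $\nu(V(H_mf))\to\sigma^2$ as $m\to\infty$, and $\sigma_y^2:=\nu_y(V(U_yf))\to\sigma^2$ as $q(y)\to\infty$.*

*Proof.* If $F=h-Ph$, then $V(h)$ and $2Fh-F^2=h^2-(Ph)^2$ have the same integral against any invariant measure. By (2) and Lemma 4,
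$$\nu(V(H_mf))=\sum_{k<m}\nu(fL^kf)-\nu(f^2)+O(me^{-cm}).$$
This tends to $\sigma^2$ by (1).

Similarly, with $f_y=f-\nu_y(f)$ and $q=q(y)$,
$$\sigma_y^2=\sum_{k\ge0}\nu_y(f_yL^kf_y)-\nu_y(f_y^2).$$
The terms with $k>q^{c/2}$ have sum $o(1)$, by Lemma 5 with $\varepsilon=c/4$. The $k$-th term equals $\nu_y(f_yL^kf)$. So by Lemma 4, the terms with $k_0\le k\le q^{c/2}$ have sum $O(e^{-ck_0}+q^{-c/2})$. For fixed $k$, the $k$-th term tends to $\nu(fL^kf)$, because $L^kf$ is continuous and $\nu_y\to\nu$ weakly by Lemma 4. Let $q\to\infty$ and then $k_0\to\infty$. ∎

In particular $\sigma^2$ is a nonnegative quadratic form, so $\sigma$ is a seminorm.

## 5. Proof of Theorem 1

In Sections 5 and 6, $x$ is a fixed irrational point. Decrease $\gamma$ so that $\int\|g\|^\gamma d\rho<\infty$. Then $P$ is bounded on $C^\gamma$. Normalize $f$ so that $\nu(f)=0$ and $\|f\|_\gamma\le1$. Write
$$\Delta=\Delta_f,\qquad A=\max(2/c,\,1/\gamma),$$
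and let $\mathcal F_k$ be the σ-field generated by $g_1,\dots,g_k$.

Let $y_N$ be a point of $R_{N^A}$ nearest to $x$, with ties broken by a fixed enumeration of the rational points. Put $T_N=T(y_N)$. Then $y_N\to x$, so $T_N\to\infty$ and $q(y_N)\to\infty$.

We first claim that
$$b_n=(n\wedge T_N)\,\Delta(y_N)+O(\log N)\qquad(n\le N).\tag{4}$$
If $k>T_N$, then $q(z_k)>N^A$, so $|\Delta(z_k)|\le CN^{-2}$ by Lemma 4. If $k\le T_N$ and $2e^{-\lambda k}<N^{-2A}$, then $y_N$ is the only point of $R_{N^A}$ within $e^{-\lambda k}$ of $x$, so $z_k=y_N$. Only $O(\log N)$ values of $k$ remain. This proves (4).

**Proposition 7.** *There is $\kappa>0$ such that, for all large $N$, there are $\mathcal F_{k+1}$-measurable variables $D_{N,k}$ $(0\le k<N)$ with $\mathbb E(D_{N,k}\mid\mathcal F_k)=0$ and the following properties.*

*(i) $|D_{N,k}|\le CN^{1/10}$.*

*(ii) The error $E_N=\max_{n\le N}\big|S_n-b_n-\sum_{k<n}D_{N,k}\big|$ satisfies*
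$$\mathbb E E_N\le CN^{1/10}+C|\Delta(y_N)|\sqrt{T_N}\,\mathbf 1_{\{T_N\le3N\}}.$$

*(iii) There are numbers $\varepsilon_N\to0$ and variables $Z_N\ge0$ with $\mathbb EZ_N\le CN^{1-\kappa}$ such that*
$$\max_{n\le N}\Big|\sum_{k<n}\mathbb E(D_{N,k}^2\mid\mathcal F_k)-n\sigma^2\Big|\le\varepsilon_NN+Z_N.$$

*Proof.* Put
$$Q=N^A,\qquad r=Q^{-3},\qquad m=\lceil\log^2N\rceil,\qquad y=y_N,\qquad T=T_N,\qquad Y_k=G_ky.$$
Let $v\ne0$ be a shortest lift of $x-y$ to $\mathbb R^d$, and define the stopping time
$$\tau=\min\{k\ge0:|G_kv|\ge r\}.$$

*Step 1: the escape time.* We show that
$$\mathbb E|\tau\wedge N-T\wedge N|\le C\log N+C\sqrt T\,\mathbf 1_{\{T\le3N\}}.\tag{5}$$
Let $T'=\lambda^{-1}\log(r/|v|)=T-3A\lambda^{-1}\log N$. If $T'\le0$, then $\tau=0$ and (5) is clear.

Otherwise put $\xi_k=\log(|G_kv|/|v|)-k\lambda$. Then $\tau$ is the first $k$ with $\xi_k\ge\lambda(T'-k)$. If $|\tau-T'|>s+1$ with $s>0$, then $|\xi_k|\ge\lambda s$ for some $k\le T'+s+1$. So Lemma 1 gives
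$$\mathbb P(|\tau-T'|>s+1)\le C(T'+s+1)^2s^{-4}.$$
Integrating this over $s\ge\sqrt{T'+1}$ yields $\mathbb E|\tau-T'|\le C\sqrt{T'+1}$. This proves (5) when $T\le3N$.

If $T>3N$, then $T'\ge2N$, and
$$\mathbb P(\tau<N)\le\mathbb P\big(\max_{k\le N}|\xi_k|\ge\lambda N\big)\le CN^{-2}.$$
So (5) holds in this case too.

*Step 2: the walk after the escape.* If $\tau=0$, then $\operatorname{dist}(X_\tau,R_Q)=|v|\ge r$. If $\tau\ge1$, the separation of $R_Q$ gives
$$\operatorname{dist}(X_{\tau-1},R_Q)=|G_{\tau-1}v|\ge r/\|g_\tau\|.$$
Since $R_Q$ is invariant, it follows that $\operatorname{dist}(X_\tau,R_Q)\ge r/(\|g_\tau\|\|g_\tau^{-1}\|)$. Hence
$$\mathbb E\big[u_Q(X_\tau);\tau\le N\big]\le Cr^{-\delta}\Big(1+\sum_{k=1}^N\mathbb E(\|g_k\|\|g_k^{-1}\|)^\delta\Big)\le CN^{1+3A\delta}.$$
By the strong Markov property and Lemma 2, $\mathbb E[u_Q(X_{\tau+j});\tau\le N]\le C$ for all $j\ge m$.

Use the trivial bound at the first $m$ times from $\tau$ on, and Lemma 3 at later times. Since $NQ^{-c}\le1$, we get for all $F\in C^\gamma$ and $i\ge0$
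$$\mathbb E\sum_{\tau\le k\le N}|L^iF(X_k)-\nu(F)|\le C\|F\|_\gamma\,(m+Ne^{-ci}).\tag{6}$$

*Step 3: the martingale.* Put $h_y=U_yf$ and $h=H_mf$, and define
$$D_{N,k}=\begin{cases}h_y(Y_{k+1})-Ph_y(Y_k),&k<\tau,\\ h(X_{k+1})-Ph(X_k),&k\ge\tau.\end{cases}$$
These are martingale differences because $\{k<\tau\}\in\mathcal F_k$. By (3) with $\varepsilon=1/(10A)$, the operator $U_y$ has norm at most $CN^{1/10}$ for the supremum norm. Also $\|h\|_\infty\le m$. This proves (i).

For $k<\tau$ we have $|f(X_k)-f(Y_k)|\le r^\gamma\le1/N$. Apply (2) and telescope separately before and after $\tau$. For $n\le N$ this gives
$$S_n=\sum_{k<n}D_{N,k}+(n\wedge\tau)\Delta(y)+\sum_{\tau\le k<n}L^mf(X_k)+O(N^{1/10}).$$
Since $|n\wedge\tau-n\wedge T|\le|N\wedge\tau-N\wedge T|$, property (ii) follows from (4), (5) and (6).

*Step 4: the variance.* The conditional variance of $D_{N,k}$ is $V(h_y)(Y_k)$ for $k<\tau$, and $V(h)(X_k)$ for $k\ge\tau$.

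For the first phase, apply (2) to the function $V(h_y)$. We have $\|U_yV(h_y)\|_\infty\le CN^{3/10}$. Telescoping and Doob's inequality give
$$\mathbb E\max_{n\le N}\Big|\sum_{k<n\wedge\tau}\big(V(h_y)(Y_k)-\sigma_y^2\big)\Big|\le CN^{4/5}.\tag{7}$$

For the second phase, let $m'=\lfloor\eta\log N\rfloor$, $h'=H_{m'}f$ and $F=V(h')$. Since $P$ is bounded on the algebra $C^\gamma$, we can fix $\eta>0$ so small that $\|F\|_\gamma\le CN^{1/10}$. We have $|V(h)-F|\le Cm\,P|h-h'|$. By the Markov property and (6),
$$\mathbb E\sum_{\tau\le k<N}|V(h)-F|(X_k)\le Cm\sum_{i=m'}^{m-1}(m+Ne^{-ci})\le C(m^3+mN^{1-c\eta}).\tag{8}$$

Next write $\bar F=F-\nu(F)=(I-P)H_m\bar F+L^m\bar F$. Treat the first term by telescoping and Doob's inequality, and the second by (6). We obtain
$$\mathbb E\max_{n\le N}\Big|\sum_{\tau\le k<n}\bar F(X_k)\Big|\le C\|F\|_\gamma\,m\sqrt N\le CN^{4/5}.\tag{9}$$

Estimates (7)–(9) give (iii) with $\varepsilon_N=|\sigma_y^2-\sigma^2|+|\nu(F)-\sigma^2|$. This tends to $0$ by Lemma 6. ∎

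**Gluing.** For the rest of this section, $N$ and $N'$ run over large powers of $2$. We claim that
$$\sum_NN^{-1/2}\,\mathbb EE_N<\infty.\tag{10}$$
The first term in (ii) gives a convergent series. For the second, group the indices $N$ by the value $y$ of $y_N$. A given $y$ contributes at most
$$C|\Delta(y)|\sum_{N\ge T(y)/3}\sqrt{T(y)/N}\le C|\Delta(y)|.$$
If $y_N\ne y_{N/2}$, then $q(y_N)>(N/2)^A$, so $|\Delta(y_N)|\le CN^{-2}$. The sum over the distinct values $y$ therefore converges. This proves (10).

Set $D_k=D_{N,k}$ for $N/2\le k<N$, and $D_k=0$ for the finitely many remaining $k$. Then $M_n=\sum_{k<n}D_k$ is a martingale, and
$$\max_{n\le N}|S_n-b_n-M_n|\le C_x+2\sum_{N'\le N}E_{N'}.$$
By (10), the expectations of the right side, divided by $\sqrt N$, are summable over $N$. Hence
$$n^{-1/2}\max_{k\le n}|S_k-b_k-M_k|\to0\quad\text{a.s. and in }L^1.\tag{11}$$
In particular $\mathbb ES_n=b_n+o(\sqrt n)$.

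Likewise $\sum_N\mathbb EZ_N/N<\infty$, so $Z_N/N\to0$ a.s. Summing (iii) over the blocks gives $n^{-1}\sum_{k<n}\mathbb E(D_k^2\mid\mathcal F_k)\to\sigma^2$ a.s. Since $|D_k|\le Ck^{1/10}$, the martingale strong law gives
$$\frac1n\sum_{k<n}D_k^2\to\sigma^2\quad\text{a.s.}\tag{12}$$

**Embedding.** By the Skorokhod embedding [HH, Theorem A.1], on an extension of the probability space we have $M_n=B(s_n)$. Here $B$ is a standard Brownian motion and $0=s_0\le s_1\le\cdots$. In the filtration of the embedding, the variables $s_{k+1}-s_k-D_k^2$ are martingale differences with second moments at most $C\,\mathbb ED_k^4\le Ck^{2/5}$. The strong law and (12) give $s_n/n\to\sigma^2$ a.s. Thus $\max_{k\le n}|s_k-\sigma^2k|=o(n)$ a.s.

For $\varepsilon\in(0,1)$ put
$$\Omega_n(\varepsilon)=\sup\{|B(s)-B(t)|:\ s,t\le(\sigma^2+1)n,\ |s-t|\le\varepsilon n\}.$$
Almost surely, $\max_{k\le n}|M_k-B(\sigma^2k)|\le\Omega_n(\varepsilon)$ for all large $n$. By Strassen's law, $\limsup_n\Omega_n(\varepsilon)/\phi(n)\le C\sqrt\varepsilon$ a.s. By scaling, $\Omega_n(\varepsilon)/\sqrt n$ has the law of $\Omega_1(\varepsilon)$, which tends to $0$ with $\varepsilon$.

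So $\max_{k\le n}|M_k-B(\sigma^2k)|$ is $o(\phi(n))$ almost surely and $o(\sqrt n)$ in probability. Take $W(t)=B(\sigma^2t)/\sigma$ if $\sigma>0$, and $W=B$ otherwise. Together with (11), this proves Theorem 1. ∎

## 6. Proof of Theorem 2

Fix a large constant $t_0$. Call a rational point $y$ *resonant* if $T(y)\ge t_0$ and $q(y)\le T(y)^A$. By Lemma 4, a non-resonant point with $T(y)\ge t_0$ satisfies $T(y)|\Delta(y)|\le C$. Such points contribute nothing to $\Theta^\pm$ or $\Lambda^\pm$. By (4), $b_N=O(\log N)$ whenever $y_N$ is non-resonant.

If there are finitely many resonant points, then $\Theta^\pm=\Lambda^\pm=0$ and $b_N=O(\log N)$. In that case Theorem 2 follows from Theorem 1.

Otherwise, list the resonant points as $w_1,w_2,\dots$ so that $t_i=T(w_i)$ is nondecreasing. Then
$$t_{i+1}^{-2A}\le\operatorname{dist}(w_i,w_{i+1})\le2e^{-\lambda t_i}.$$
Since $t_0$ is large, this gives
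$$t_{i+1}\ge\exp(\lambda t_i/(3A)).\tag{13}$$
For large $i$ and $t_i\le N\le t_i^8$, the point $w_i$ lies in $R_{N^A}$ and is within $N^{-2A}/3$ of $x$. So $y_N=w_i$, and
$$b_N=t_i\Delta(w_i)+O(\log N)\qquad(t_i\le N\le t_i^8).\tag{14}$$

Let $\psi(t)$ be either $\sqrt t$ or $\phi(t)$. For large $t$, both $\psi(t)/t^{1/2}$ and $t^{3/4}/\psi(t)$ are nondecreasing. So (4) gives
$$\frac{\pm b_N}{\psi(N)}\le\min\Big(\frac N{T_N},\frac{T_N}N\Big)^{1/4}(\pm\Delta(y_N))_+\frac{T_N}{\psi(T_N)}+o(1).\tag{15}$$
Use (15) for upper bounds. For lower bounds, use (14) at $N=\lceil t_i\rceil$ and at $N=\lceil t_i^4\rceil$; along the latter times $b_N/\psi(N)\to0$. We obtain
$$\limsup_N\frac{\pm b_N}{\sqrt N}=\Theta^\pm,\qquad\limsup_N\frac{\pm b_N}{\phi(N)}=\Lambda^\pm.\tag{16}$$

**Part (a).** Since $|b_{N+1}-b_N|\le1$, consecutive differences of $b_N/\sqrt N$ tend to $0$. By (16), its finite limit points are exactly the real numbers in $[-\Theta^-,\Theta^+]$. By Theorem 1, $(S_N-b_N)/\sqrt N$ converges in law to $\mathcal N(0,\sigma^2)$. So $S_N/\sqrt N$ converges in law along a subsequence exactly when $b_N/\sqrt N$ has a finite limit $\theta$ along it. The limit law is then $\mathcal N(\theta,\sigma^2)$.

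**Part (b).** Replacing $f$ by $-f$ exchanges the two assertions. By Theorem 1, it suffices to show that
$$\mathcal L:=\limsup_N\frac{\sigma W(N)+b_N}{\phi(N)}=\max(\sigma,\Lambda^+)\quad\text{a.s.}$$
If $\Lambda^+=\infty$, this follows from (16) and the LIL for $W$. Assume $\Lambda^+<\infty$, and let $\mathcal J=\bigcup_i[t_i/i,\,it_i]$.

By Doob's inequality,
$$\mathbb E\,\frac{\sup_{t\le it_i}W(t)^2}{\phi(t_i/i)^2}\le\frac{2i^2}{\log\log(t_i/i)}.$$
By (13), $t_i$ grows like a tower of exponentials, so the right side is summable. Hence $W(N)/\phi(N)\to0$ a.s. along $\mathcal J$.

Outside $\mathcal J$ we have $\limsup b_N/\phi(N)\le0$. Indeed, either $y_N$ is non-resonant, or $y_N=w_i$ with $i\to\infty$ and the first factor in (15) is at most $i^{-1/4}$.

These two facts, with (16) and the LIL for $W$, give $\mathcal L\le\max(\sigma,\Lambda^+)$. If $\Lambda^+>0$, the times $\lceil t_i\rceil\in\mathcal J$ give $\mathcal L\ge\Lambda^+$.

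It remains to prove $\mathcal L\ge\sigma$. On $\mathcal J'=\bigcup_i[t_i^4,t_i^8]$ we have $b_N=o(\sqrt N)$, by (14). Fix an integer $K\ge2$. The events
$$W(K^j)-W(K^{j-1})\ge(1-1/K)\,\phi(K^j)$$
are independent. By the Gaussian tail estimate, they have probability at least $1/j$ for large $j$.

The sum of $1/j$ over those $j$ with $K^j\in[t_i^4,t_i^8]$ tends to $\log2$ as $i\to\infty$. By the second Borel–Cantelli lemma, almost surely infinitely many of the events with $K^j\in\mathcal J'$ occur. Also $|W(K^{j-1})|\le2K^{-1/2}\phi(K^j)$ for all large $j$. Hence $\mathcal L\ge\sigma(1-K^{-1}-2K^{-1/2})$ a.s. Let $K\to\infty$. ∎

## 7. Proof of Theorem 3

Here $\gamma\in(0,1]$ is again arbitrary. We treat both laws at once.

* For the CLT, put $\omega(q)=1$ and $\psi(t)=\sqrt t$.
* For the LIL, put $\omega(q)=\log\log q$ and $\psi=\phi$.

Define
$$\Xi(f)=\limsup_{y\to x}|\Delta_f(y)|\,\frac{T(y)}{\psi(T(y))}.$$
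By Theorem 2, the law in question holds if $\Xi(f)=0$, and it fails if $\Xi(f)>\sigma(f)$. The function $t/\psi(t)$ is eventually increasing. For each fixed $s>0$ and all sufficiently large $q$,
$$t=s\,q^{2\gamma}\omega(q)\quad\Longrightarrow\quad \tfrac12\sqrt s\,q^\gamma\le t/\psi(t)\le\sqrt s\,q^\gamma.\tag{17}$$

### Necessity

Suppose that the condition fails. Choose integers $q_j$ with $q_{j+1}^\gamma\ge4q_j^\gamma$, and coefficients $\alpha_j$, as follows.

* If $\gamma<1$, arrange that $\ell_x(q_j)\ge\lambda s\,q_j^{2\gamma}\omega(q_j)$ for a fixed $s>0$. Put $\alpha_j=q_j^{-\gamma}$.
* If $\gamma=1$, arrange that $\ell_x(q_j)\ge\lambda16^jq_j^2\omega(q_j)$, with $q_j$ so large that (17) holds for $s=16^j$. Put $\alpha_j=2^{-j}q_j^{-1}$.

For signs $\epsilon_j=\pm1$, set
$$f(z)=\sum_j\epsilon_j\alpha_j\cos(2\pi q_j\langle e_1,z\rangle).$$
Then $\nu(f)=0$ and $\|f\|_\infty\le2q_1^{-\gamma}$. Also $\|f\|_\gamma\le C_\gamma$, because $\sum_j\alpha_j\min(1,q_jt)\le C_\gamma t^\gamma$ for $t>0$.

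Let $x_j$ be a point of $q_j^{-1}\mathbb Z^d/\mathbb Z^d$ nearest to $x$, so that $T(x_j)=\ell_x(q_j)/\lambda$. The $j$-th cosine equals $1$ on $\Gamma x_j$. Choose $\epsilon_j$ inductively to have the sign of the $\nu_{x_j}$-integral of the sum of the earlier terms. Since $\sum_{i>j}\alpha_i\le\alpha_j/3$, we get
$$|\Delta_f(x_j)|\ge\tfrac23\alpha_j.$$

If $\gamma=1$, then (17) gives $\Xi(f)=\infty$. If $\gamma<1$, it gives $\Xi(f)\ge\sqrt s/3$, while $\sigma^2(f)\le Cq_1^{-\gamma}$ by (1). Taking $q_1$ large, we have $\Xi(f)>\sigma(f)$ in both cases. So the law fails for $f$.

It remains to arrange a positive variance. Since $\Gamma$ is not abelian, there are distinct $g,g'\in\operatorname{supp}\rho$. Choose $a\in\mathbb Z^d$ with $g^{\mathsf T}a\ne g'^{\mathsf T}a$, and let $h=\sin2\pi\langle a,\cdot\rangle$. Then $h-Ph$ is Hölder for some exponent, and
$$\sigma^2(h-Ph)=\nu(V(h))=\tfrac12\iint\|h\circ g_1-h\circ g_2\|_{L^2(\nu)}^2\,d\rho(g_1)\,d\rho(g_2)>0.$$
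The Fejér means of $h-Ph$ converge uniformly, with bounded Hölder norms. By (1), one of them, say $f_0$, has $\sigma(f_0)>0$.

Suppose that the function $f$ constructed above has $\sigma(f)=0$. Then $\sigma(f\pm\varepsilon f_0)=\varepsilon\sigma(f_0)>0$ for $\varepsilon>0$. By subadditivity, one of the two signs gives $\Xi(f\pm\varepsilon f_0)\ge\Xi(f)>0$. For small $\varepsilon$ this is a counterexample with positive variance. This proves (a).

### Sufficiency

Now $\mathbf G$ is $\mathrm{SL}_d$ or $\mathrm{Sp}_d$. We have $\lambda T(y)\le\ell_x(q(y))$, and $q(y)\to\infty$ as $y\to x$. By (17), the next lemma gives $\Xi(f)=0$ under each condition in the table. It therefore proves (b).

**Lemma 8.** *Let $y$ have order $q$. Then $|\Delta_f(y)|\le C\|f\|_\gamma\,q^{-\gamma}$ for all $f\in C^\gamma$. For each fixed Lipschitz function $f$, we have $\Delta_f(y)=o(1/q)$ as $q\to\infty$.*

*Proof. Step 1: the orbits.* By (C), the closure of $\Gamma$ in $\mathbf G(\widehat{\mathbb Z})$ contains the kernel $\mathcal K$ of reduction modulo some integer $M$. Put $m=\gcd(M,q)$. Call $v\in(\mathbb Z/q\mathbb Z)^d$ primitive if $v/q$ has order $q$. We claim that the $\mathcal K$-orbit of a primitive $v_0$ is
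$$O=\{v\text{ primitive}:\ v\equiv v_0\bmod m\}.$$

This can be checked one prime $p$ at a time. The group $\mathbf G(\mathbb Z_p)$ is transitive on the primitive vectors of $\mathbb Z_p^d$. The stabilizer of such a vector is smooth over $\mathbb Z_p$, being a semidirect product of $\mathrm{SL}_{d-1}$ with a vector group, or of $\mathrm{Sp}_{d-2}$ with a Heisenberg group. Suppose that $v=gv_0\equiv v_0\bmod p^j$. By Hensel's lemma, $g\bmod p^j$ lifts to an element $g'$ fixing $v_0$. Then $gg'^{-1}\equiv I\bmod p^j$, and it sends $v_0$ to $v$. This proves the claim.

Consequently $\nu_y$ is an average of uniform measures on sets $O/q$ of this form.

*Step 2: Fourier coefficients.* Let $n$ range over the squarefree divisors of $q$ that are coprime to $m$. By inclusion–exclusion,
$$\mathbf 1_O=\sum_n\mu(n)\mathbf 1_{O_n},\qquad O_n=\{v:\ v\equiv v_0\bmod m,\ v\equiv0\bmod n\}.$$
Each $O_n$ is a coset of $nm\mathbb Z^d/q\mathbb Z^d$, of size $(q/(nm))^d$. In particular $|O|\ge(q/m)^d/\zeta(d)$.

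Let $a\in\mathbb Z^d$ have order $k=q/\gcd(a_1,\dots,a_d,q)$ modulo $q$. The sum of $e^{2\pi i\langle a,v\rangle/q}$ over $O_n$ vanishes unless $k\mid nm$. In that case $n$ is a multiple of $k/\gcd(k,m)$, which is at least $k/M$. Summing $n^{-d}$ over these $n$ gives
$$|\widehat{\nu_y}(a)|\le\zeta(d)^2M^dk^{-d}.\tag{18}$$

Let $K\ge1$. A frequency $a$ of order $k$ with $|a|\le Kq$ has the form $(q/k)b$, with $b\in\mathbb Z^d$ and $|b|\le Kk$. Since $\sum_{0<|b|\le R}|b|^{-2}\le CR^{d-3/2}$, we obtain
$$\sum_{0<|a|\le Kq}\frac{|\widehat{\nu_y}(a)|^2}{|a|^2}\le\frac{C_K}{q^2}\sum_{k\mid q}k^{-2d}\,k^2\,k^{d-3/2}\le\frac{C_K}{q^2}.\tag{19}$$

*Step 3: Lipschitz functions.* Fix a Schwartz function on $\mathbb R^d$ of integral $1$ whose Fourier transform is supported in the unit ball. Convolve $f$ with its rescaling to scale $1/(Kq)$. This changes $f$ uniformly by at most $C\operatorname{Lip}(f)/(Kq)$, and leaves only frequencies $|a|\le Kq$.

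Use (18) for $0<|a|\le R$, where $k\ge q/R$. Use Cauchy–Schwarz and (19) for the other frequencies. This gives
$$q|\Delta_f(y)|\le\frac{C\operatorname{Lip}(f)}K+C_R\|f\|_\infty\,q^{1-d}+C_K\Big(\sum_{|a|>R}|a|^2|\hat f(a)|^2\Big)^{1/2},$$
where the middle term is absent if $R=0$. By Parseval's identity, $\sum_a|a|^2|\hat f(a)|^2\le C\operatorname{Lip}(f)^2$.

Taking $K=1$ and $R=0$ gives $|\Delta_f(y)|\le C\operatorname{Lip}(f)/q$. Letting $q\to\infty$, then $R\to\infty$, then $K\to\infty$ gives $\Delta_f(y)=o(1/q)$.

*Step 4: Hölder functions.* Mollify $f\in C^\gamma$ at scale $1/q$. The result is uniformly within $C\|f\|_\gamma q^{-\gamma}$ of $f$, and has Lipschitz constant at most $C\|f\|_\gamma q^{1-\gamma}$. Step 3 now gives $|\Delta_f(y)|\le C\|f\|_\gamma q^{-\gamma}$. ∎

This completes the proof of Theorem 3.
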